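\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\dom}{dom}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{54A25, 54A35, 54D20, 03E35, 03E55}
\keywords{$\Delta$-space, $Q$-space, Lindel\"of space, spread, HFC, Cohen forcing}

\title{There may be no uncountable Lindel\"of $Q$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a $Q$-space all subsets are $G_\delta$. In a $\Delta$-space every decreasing $\omega$-sequence of sets with empty intersection can be expanded to such a sequence of open sets. Every $Q$-space is a $\Delta$-space. Our main results are these.
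\begin{itemize}
\item It is consistent, relative to ZFC, that every $\Delta$-space of countable spread is countable, and hence that every Lindel\"of $Q$-space is countable.
\item In $L$, and also in models where $\mf c$ has any prescribed uncountable regular value, there is a zero-dimensional $T_2$ $Q$-space of cardinality $\mf c$ whose finite powers are all hereditarily Lindel\"of.
\item The conjunction of GCH with ``every $\Delta$-space of countable spread is countable'' is consistent relative to an almost huge cardinal, and it implies that $0^\#$ exists.
\end{itemize}
The first result answers a question of Balogh in the negative. Together with the second, it shows that two problems of Juh\'asz, van Mill, Soukup and Szentmikl\'ossy are undecidable in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

We write $X \in \Delta$, and call $X$ a {\em $\Delta$-space}, if whenever $A_0 \supset A_1 \supset \dots$ are subsets of $X$ with empty intersection, there are open sets $U_0 \supset U_1 \supset \dots$ with $A_n \subset U_n$ whose intersection is still empty. By \cite{KL}, a Tykhonov space $X$ has this property exactly when $C_p(X)$ is distinguished. The basic examples are the {\em $Q$-spaces}, in which every subset is a $G_\delta$, or equivalently an $F_\sigma$; see \cite{LS}.

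Under $\mathrm{MA}+\neg\mathrm{CH}$ the real line has uncountable subspaces that are $Q$-spaces, while under CH all its $\Delta$-subspaces are countable. Outside the real line, Balogh \cite{B1,B2} constructed in ZFC regular, and even paracompact, $Q$-spaces that are not $\sigma$-discrete. He asked whether there is a {\em Lindel\"of} example in ZFC; see \cite{MS} and \cite[Problem 4.1]{IS}. A Lindel\"of $Q$-space is hereditarily Lindel\"of, so it is $\sigma$-discrete only if it is countable. Thus the question is whether ZFC yields an uncountable $T_3$ Lindel\"of $Q$-space.

Juh\'asz, van Mill, Soukup and Szentmikl\'ossy asked for a ZFC theorem in the opposite direction \cite[Problems 4.3 and 4.4]{JMSS}. Must a $T_2$ or $T_3$ $\Delta$-space have fewer than $\mf c$ points if it is hereditarily Lindel\"of? Must it if it only has countable spread?

We show that ZFC provides neither the example nor the theorem. In Section 2 we add Cohen subsets of $\omega_1$ to make all $\Delta$-spaces of countable spread countable. In Section 3 we obtain consistent examples of $T_3$ Lindel\"of $Q$-spaces of size $\mf c$. Neither argument uses large cardinals. Section 4 shows that they are needed for the first conclusion if $2^{\omega_1} = \omega_2$.

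Separation axioms are assumed only where they are mentioned. We often use the obvious fact that subspaces of $\Delta$-spaces are $\Delta$-spaces.

\section{$\Delta$-spaces of countable spread}

The earlier results in this direction concern particular spaces, or spaces with few open sets. Memarpanahi and Szeptycki \cite{MS} proved that Moore's $L$-space from \cite{M} is not a $Q$-space. Ivanyos and Sz\'ekely \cite{IS} proved that a $T_3$ Lindel\"of $Q$-space of weight at most $\mf c$ has size less than $cf(\mf c)$. Finally, writing $o(X)$ for the number of open subsets of $X$, Theorem 4.1 of \cite{JMSS} gives
\begin{equation}\label{eq:o}
\text{if } |X| = \kappa,\ cf(\kappa) > \omega \text{ and } o(X) \le \kappa, \text{ then } X \notin \Delta.
\end{equation}
Here we have to deal with topologies on $\kappa$ that may have $2^\kappa$ open sets.

It is convenient to work with functions. We call $g : X \to \omega$ {\em lower semicontinuous} (lsc) if $\{x : g(x) \le n\}$ is closed for all $n < \omega$. A family $\mc D \subset \omega^X$ is {\em dominating} if for each $f \in \omega^X$ there is $g \in \mc D$ with $f(x) \le g(x)$ for all $x \in X$.

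\begin{lemma}\label{lm:lsc}
If $X \in \Delta$ then the lsc functions form a dominating family in $\omega^X$.
\end{lemma}

\begin{proof}
Given $f$, take decreasing open sets $U_n \supset \{x : f(x) > n\}$ with empty intersection, and let $g(x) = \min\{n : x \notin U_n\}$. Then $\{x : g(x) > n\} = U_n$, so $g$ is lsc and $g \ge f$.
\end{proof}

Our topological conclusions will all follow from one combinatorial principle.

\begin{definition}\label{df:star}
For a regular $\kappa > \omega$, let $(*)_\kappa$ be the following statement. For every dominating $\mc D \subset \omega^\kappa$ there are $n < \omega$ and a sequence $\langle g_\alpha : \alpha < \kappa \rangle$ of members of $\mc D$ such that the sets
$$K_\gamma = \{x < \kappa : g_\alpha(x) \le n \text{ for all } \alpha < \gamma\} \qquad (\gamma \le \kappa)$$
satisfy $|K_\gamma| = \kappa$ for all $\gamma < \kappa$, but $|K_\kappa| < \kappa$.
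\end{definition}

\begin{theorem}\label{tm:discrete}
Assume $\kappa^{<\kappa} = \kappa > \omega$ and $(*)_\kappa$. Then every $\Delta$-space of cardinality at least $\kappa$ has a discrete subspace of cardinality $\kappa$.
\end{theorem}

\begin{proof}
It suffices to consider $X \in \Delta$ with $|X| = \kappa$. By \eqref{eq:o} we have $o(X) > \kappa = \kappa^{<\kappa}$, so some closed subset of $X$ has no dense subset of size less than $\kappa$. In that set we can choose recursively a $\kappa$-sequence of points, each outside the closure of its predecessors. Passing to this subspace, we may assume that the underlying set of $X$ is $\kappa$ and that all initial segments of $\kappa$ are closed.

Apply $(*)_\kappa$ to the family of lsc functions. The resulting sets $K_\gamma$ are closed and decreasing, and $K_\kappa = \bigcap_{\gamma < \kappa} K_\gamma$. For each $\gamma < \kappa$ the set $K_\gamma \setminus K_\kappa$ is unbounded in $\kappa$. So we can choose strictly increasing sequences $\langle \gamma_\nu : \nu < \kappa \rangle$ and $\langle x_\nu : \nu < \kappa \rangle$ in $\kappa$ with
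$$x_\nu \in K_{\gamma_\nu} \setminus K_{\gamma_{\nu+1}}.$$
The closed set $\{x : x < x_\nu\} \cup K_{\gamma_{\nu+1}}$ omits $x_\nu$ and contains $x_\mu$ for every $\mu \ne \nu$. Hence $\{x_\nu : \nu < \kappa\}$ is discrete.
\end{proof}

We turn to the consistency of $(*)_\kappa$. The main point is the next lemma. Its proof uses a tree of conditions, as does Silver's proof in \cite{S} that $\sigma$-closed forcing adds no cofinal branch to an $\omega_1$-tree.

\begin{lemma}\label{lm:tree}
Let $\kappa > \omega$ be regular, $\mathbb Q$ a $\sigma$-closed poset, and $\dot g$ a $\mathbb Q$-name for a function from $\kappa$ to $\omega$. For $q \in \mathbb Q$ and $n < \omega$ put
$$S(q,n) = \{x < \kappa : \text{some } q' \le q \text{ forces } \dot g(x) \le n\}.$$
Then there are $q^* \in \mathbb Q$ and $n < \omega$ such that $\big|\bigcap_{q \in A} S(q,n)\big| = \kappa$ for every non-empty set $A$ of fewer than $\kappa$ extensions of $q^*$.
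\end{lemma}

\begin{proof}
Suppose not. Then for all $p \in \mathbb Q$ and $n < \omega$ we can fix a non-empty set $A(p,n)$ of fewer than $\kappa$ extensions of $p$ such that
$$Z(p,n) = \bigcap\{S(q,n) : q \in A(p,n)\}$$
has size less than $\kappa$. Take any $q_0 \in \mathbb Q$, and put $A_0 = \{q_0\}$ and $A_{n+1} = \bigcup\{A(p,n) : p \in A_n\}$. As $\kappa$ is regular and uncountable, $|A_n| < \kappa$ for all $n$, and there is a point
$$x \in \kappa \setminus \bigcup\{Z(p,n) : n < \omega,\ p \in A_n\}.$$

Given $q_n \in A_n$, use $x \notin Z(q_n,n)$ to choose $q_{n+1} \in A(q_n,n)$ with $x \notin S(q_{n+1},n)$. Then $q_{n+1} \in A_{n+1}$, $q_{n+1} \le q_n$, and $q_{n+1} \Vdash \dot g(x) > n$. A lower bound of the $q_n$ forces that $\dot g(x)$ exceeds every natural number, which is absurd.
\end{proof}

Fix $\kappa = \kappa^{<\kappa} > \omega$. For a set $I$, let $\mathbb P_I$ consist of the partial functions from $I \times \kappa$ to $\omega$ of size less than $\kappa$, ordered by reverse inclusion. This is a version of the poset adding $|I|$ Cohen subsets of $\kappa$. It is $({<}\kappa)$-closed and $\kappa^+$-cc. Hence it adds no sequences of ordinals of length less than $\kappa$, and it preserves cofinalities and the equality $\kappa^{<\kappa} = \kappa$. For $\xi \in I$ let $\dot c_\xi$ be the name of the $\xi$th generic function from $\kappa$ to $\omega$.

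\begin{theorem}\label{tm:force}
If $\kappa^{<\kappa} = \kappa > \omega$ and $\lambda > 2^\kappa$ is a cardinal, then $\mathbb P_\lambda$ forces $(*)_\kappa$.
\end{theorem}

\begin{proof}
Let $G$ be $\mathbb P_\lambda$-generic over $V$, and let $\mc D \subset \omega^\kappa$ be dominating in $V[G]$. Choose a name $\dot{\mc D}$ for $\mc D$ that every condition forces to be dominating. By the maximal principle there are names $\dot g_\xi$, for $\xi < \lambda$, such that
$$\Vdash\ \dot g_\xi \in \dot{\mc D} \text{ and } \dot c_\xi \le \dot g_\xi.$$

We first make $\kappa$ of these names isomorphic. This is a standard step, used for Cohen reals e.g.\ in \cite{JSS}. We may assume that $\dot g_\xi$ is given by specifying, for each $x < \kappa$, a maximal antichain of conditions deciding $\dot g_\xi(x)$ together with the values decided. By the $\kappa^+$-cc, it is then a $\mathbb P_{I_\xi}$-name for some $I_\xi \in [\lambda]^\kappa$ with $\xi \in I_\xi$.

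Since $(2^\kappa)^\kappa = 2^\kappa$, there is $H \subset \lambda$ of size $(2^\kappa)^+$ such that $\langle I_\xi : \xi \in H \rangle$ is a $\Delta$-system, with root $R$ say. Shrinking $H$, we may assume that $H \cap R = \emptyset$ and that $|I_\xi \setminus R|$ is the same for all $\xi \in H$. Fix a set $J$ of that size disjoint from $R$, an element $j^* \in J$, and bijections
$$\pi_\xi : R \cup J \to I_\xi \qquad (\xi \in H)$$
that are the identity on $R$ and send $j^*$ to $\xi$. These induce isomorphisms of the corresponding posets and names. As $|\mathbb P_{R \cup J}| = \kappa$, there are at most $2^\kappa$ possibilities for $\pi_\xi^{-1}(\dot g_\xi)$. So there are distinct $\xi_\alpha \in H$, for $\alpha < \kappa$, and one $\mathbb P_{R \cup J}$-name $\dot g$ for a function from $\kappa$ to $\omega$ such that $\pi_{\xi_\alpha}(\dot g) = \dot g_{\xi_\alpha}$ for all $\alpha < \kappa$.

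Put $V' = V[G \cap \mathbb P_R]$ and $\mathbb Q = \mathbb P_J$. Since $\mathbb P_R$ is $({<}\kappa)$-closed, $\mathbb Q$ is $\sigma$-closed in $V'$. For the same reason the product $\mathbb S$ of $\kappa$ copies of $\mathbb Q$, with supports of size less than $\kappa$, is the same in $V$ and $V'$. The sets $I_{\xi_\alpha} \setminus R$ are pairwise disjoint, so the filters
$$G_\alpha = \{q \in \mathbb Q : \pi_{\xi_\alpha}(q) \in G\} \qquad (\alpha < \kappa)$$
are the coordinates of an $\mathbb S$-generic filter over $V'$. In $V'$ we regard $\dot g$ as a $\mathbb Q$-name. Its value $g_\alpha$ under $G_\alpha$ is the value of $\dot g_{\xi_\alpha}$ under $G$. Thus $g_\alpha \in \mc D$ and $g_\alpha \ge c_{\xi_\alpha}$.

Apply Lemma \ref{lm:tree} in $V'$ to obtain $q^*$ and $n$, and let
$$E = \{\alpha < \kappa : q^* \in G_\alpha\}.$$

\smallskip
Claim 1. For all $\gamma, \eta < \kappa$ there is $x \in \kappa \setminus \eta$ such that $g_\alpha(x) \le n$ for every $\alpha \in E \cap \gamma$.
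\smallskip

We argue by density in $V'$. Given $r \in \mathbb S$, let $B$ be the set of those $\alpha < \gamma$ for which $r(\alpha)$ is compatible with $q^*$. Then
$$A = \{q^*\} \cup \{r(\alpha) \cup q^* : \alpha \in B\}$$
consists of fewer than $\kappa$ extensions of $q^*$, so there is $x \ge \eta$ in $\bigcap_{q \in A} S(q,n)$. For $\alpha \in B$ choose $r'(\alpha) \le r(\alpha) \cup q^*$ forcing $\dot g(x) \le n$, and let $r'(\alpha) = r(\alpha)$ for all other $\alpha$. As $|B| < \kappa$, this defines a condition $r' \le r$ in $\mathbb S$. It forces that $E \cap \gamma = B$ and that $x$ is as required.

\smallskip
Claim 2. If $x < \kappa$ and $\langle j^*, x \rangle \notin \dom q^*$, then $g_\alpha(x) > n$ for some $\alpha \in E$.
\smallskip

Given $r \in \mathbb S$, pick $\alpha$ outside its support and extend $r$ by putting
$$r'(\alpha) = q^* \cup \big\{\big\langle \langle j^*, x \rangle, n+1 \big\rangle\big\}.$$
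This extension forces $\alpha \in E$ and $g_\alpha(x) \ge c_{\xi_\alpha}(x) = n+1$, and the claim follows.

\smallskip
By Claim 2, fewer than $\kappa$ points $x$ satisfy $g_\alpha(x) \le n$ for all $\alpha \in E$. By Claim 1, for each $\gamma < \kappa$ there are $\kappa$ points that satisfy this for all $\alpha \in E \cap \gamma$. In particular $E$ is unbounded in $\kappa$. So $n$ and the sequence $\langle g_\alpha : \alpha \in E \rangle$, reindexed increasingly by $\kappa$, witness $(*)_\kappa$ for $\mc D$.
\end{proof}

The case $\kappa = \omega_1$ of Theorems \ref{tm:discrete} and \ref{tm:force} answers Balogh's question.

\begin{corollary}\label{co:main}
If more than $2^{\omega_1}$ Cohen subsets of $\omega_1$ are added to a model of CH, then in the extension CH holds and every $\Delta$-space of countable spread is countable. In particular, every Lindel\"of $Q$-space there is countable.
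\end{corollary}

Taking $\kappa = \mf c$, we get affirmative answers to both problems from \cite{JMSS} with larger values of the continuum as well.

\begin{corollary}\label{co:yes}
Every model of $\mf c^{<\mf c} = \mf c$ has a cofinality preserving extension, with the same reals, in which all $\Delta$-spaces of countable spread have cardinality less than $\mf c$.
\end{corollary}

One-point compactifications of discrete spaces show that Lindel\"of $\Delta$-spaces can be arbitrarily large. However, our principle does apply to Lindel\"of spaces whose points are $G_\delta$.

\begin{theorem}\label{tm:psi}
If $(*)_{\omega_1}$ holds then no Lindel\"of $\Delta$-space with all points $G_\delta$ has cardinality $\omega_1$.
\end{theorem}

\begin{proof}
Suppose that $X$ is such a space, and obtain the closed sets $K_\gamma$ by applying $(*)_{\omega_1}$ to its lsc functions. Call a set {\em large} if it has uncountable intersection with $K_\gamma$ for every $\gamma < \omega_1$. Then $X$ is large. Since the $K_\gamma$ decrease, the sets that are not large form a $\sigma$-ideal containing the countable sets.

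Take $f : X \to \omega$ that is one-to-one on the countable set $K = K_{\omega_1}$, and an lsc $g \ge f$. For some $m$ the closed set $F = \{x : g(x) \le m\}$ is large. Now $F \cap K$ is finite, hence a $G_\delta$, so $F \setminus K$ is a large $F_\sigma$-set. It therefore includes a large closed set $F'$. The sets $F' \cap K_\gamma$, for $\gamma < \omega_1$, are closed, non-empty and decreasing, and their intersection is empty. So $X$ is not Lindel\"of.
\end{proof}

By Arhangel'skii's inequality it follows that, in the model of Corollary \ref{co:main}, every first countable $T_2$ Lindel\"of $\Delta$-space is countable.

\section{Lindel\"of $Q$-spaces of size continuum}

By \eqref{eq:o}, a hereditarily Lindel\"of $\Delta$-space of size $\mf c$ must have weight greater than $\mf c$. Consistent examples of $T_3$ hereditarily Lindel\"of spaces of such weight were found by Hajnal and Juh\'asz \cite{HJ} with CH, and by Juh\'asz and Shelah \cite{JS} without it. We shall show that the combinatorics behind such examples also produces $Q$-spaces.

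Let $\Sigma = 2^{<\omega}$. The following is a version, with values in $\Sigma$, of the notion of a strong HFC; see \cite{J}.

\begin{definition}\label{df:HFC}
A function $h : \Lambda \times \kappa \to \Sigma$ is an {\em HFC matrix} if it has the following property. Let $0 < m < \omega$, let $a_j$ $(j < \omega)$ be pairwise disjoint finite subsets of $\Lambda$, and let $\varepsilon_j : a_j \times m \to \Sigma$. Then there is a countable $Z \subset \kappa$ such that for any distinct $x_0, \dots, x_{m-1} \in \kappa \setminus Z$ some $j < \omega$ satisfies
$$h(\xi, x_l) = \varepsilon_j(\xi, l) \quad \text{for all } \xi \in a_j \text{ and } l < m.$$
\end{definition}

We shall use such a matrix to prescribe finite initial segments of the values of maps into $2^\omega$. This is enough to make the induced topology hereditarily Lindel\"of, and it leaves the tails free to code arbitrary sets.

\begin{theorem}\label{tm:Q}
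Assume that $\omega_1 \le \kappa \le \mf c$ and that there is an HFC matrix $h : \Lambda \times \kappa \to \Sigma$ with $|\Lambda| = 2^\kappa$. Then there is a zero-dimensional $T_2$ $Q$-space $X$ of cardinality $\kappa$ whose finite powers are all hereditarily Lindel\"of. If $\kappa = \omega_1$ then these powers are also $Q$-spaces.
\end{theorem}

\begin{proof}
We may take $\Lambda$ to be the set of all functions $u : \kappa \to 2^\omega$. For $u \in \Lambda$ define $\varphi_u : \kappa \to 2^\omega$ by
$$\varphi_u(x) = h(u,x) \cat u(x).$$
Let $X$ be $\kappa$ with the coarsest topology that makes every $\varphi_u$ continuous. Clearly $X$ has a base of clopen sets.

Since $\kappa \le \mf c$, we can define $u_0 \in \Lambda$ recursively so that $s \cat u_0(x) \ne t \cat u_0(y)$ whenever $y < x < \kappa$ and $s, t \in \Sigma$. Indeed, fewer than $\mf c$ values are excluded at each step. Then $r = \varphi_{u_0}$ is a continuous injection of $X$ into $2^\omega$, so $X$ is $T_2$.

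Given $A \subset X$, let $u(x)$ be the constant $0$ sequence for $x \in A$ and the constant $1$ sequence otherwise. Then $A$ is the preimage under $\varphi_u$ of the countable set of eventually zero sequences, so it is an $F_\sigma$. Thus $X$ is a $Q$-space.

\smallskip
Claim 1. $X^m$ is hereditarily Lindel\"of for every $m < \omega$.
\smallskip

We use induction on $m$, the case $m = 0$ being trivial. A base of $X^m$ is formed by the sets
$$U(\varepsilon) = \{x \in X^m : \varepsilon(u,l) \subset \varphi_u(x_l) \text{ for all } u \in a,\ l < m\},$$
where $a \subset \Lambda$ is finite and $\varepsilon : a \times m \to \Sigma$. If $X^m$ is not hereditarily Lindel\"of, there are points $x^\alpha \in X^m$ and functions $\varepsilon_\alpha : a_\alpha \times m \to \Sigma$, for $\alpha < \omega_1$, such that
\begin{equation}\label{eq:right}
x^\alpha \in U(\varepsilon_\alpha) \quad\text{and}\quad x^\beta \notin U(\varepsilon_\alpha) \text{ whenever } \alpha < \beta.
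\end{equation}

After thinning out, each map $\alpha \mapsto x^\alpha_l$ is constant or one-to-one, and any two of these maps agree everywhere or nowhere. If one of them is constant, or two of them coincide, then omitting a coordinate embeds $\{x^\alpha : \alpha < \omega_1\}$ into $X^{m-1}$. This contradicts the inductive hypothesis. So all these maps are one-to-one, and each $x^\alpha$ has distinct coordinates. Thinning out again, we may assume that the $a_\alpha$ form a $\Delta$-system with root $a$ and that all the $\varepsilon_\alpha$ agree on $a \times m$.

Apply Definition \ref{df:HFC} to the restrictions of the $\varepsilon_j$ to $(a_j \setminus a) \times m$, for $j < \omega$, to get a countable set $Z$. Choose $\beta \ge \omega$ such that no coordinate of $x^\beta$ lies in $Z$. Then for some $j < \omega$ we have
$$\varepsilon_j(u,l) = h(u, x^\beta_l) \subset \varphi_u(x^\beta_l) \quad \text{for all } u \in a_j \setminus a,\ l < m.$$
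For $u \in a$ we have $\varepsilon_j(u,l) = \varepsilon_\beta(u,l) \subset \varphi_u(x^\beta_l)$ as well. Hence $x^\beta \in U(\varepsilon_j)$, contrary to \eqref{eq:right}.

\smallskip
Claim 2. If $\kappa = \omega_1$ and $0 < m < \omega$ then $X^m$ is a $Q$-space.
\smallskip

First, the graph of any function $e : X \to X$ is an $F_\sigma$ in $X^2$. Indeed, with $u = r \circ e$, this graph equals
$$\bigcup_{s \in \Sigma} \{\langle x, y \rangle : h(u,x) = s \text{ and } \varphi_u(x) = s \cat r(y)\}.$$
Here the first condition defines an $F_\sigma$-set because $X$ is a $Q$-space, and the second defines a closed set.

Now we use the classical covering of a power of $\omega_1$ by countably many graphs; for powers of $Q$-sets of reals compare \cite{P}. Choose functions $e_k : \omega_1 \to \omega_1$ with $\{e_k(\beta) : k < \omega\} = \beta + 1$ for all $\beta < \omega_1$. Considering the largest coordinate of a point, we see that $X^m$ is covered by the countably many $F_\sigma$-sets
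$$\Gamma = \{x \in X^m : x_l = e_{k_l}(x_i) \text{ for all } l < m\},$$
where $i < m$ and $k_0, \dots, k_{m-1} < \omega$. The $i$th projection $p_i$ is one-to-one on this $\Gamma$. So every $A \subset \Gamma$ equals $\Gamma \cap p_i^{-1}(p_i[A])$, and is therefore an $F_\sigma$ in $X^m$. This proves the claim and the theorem.
\end{proof}

It remains to find HFC matrices. The next two lemmas are variants of the known constructions of large HFC spaces, see \cite{HJ,J,JS}. We prove them in the exact form that we need.

\begin{lemma}\label{lm:cohen}
Assume that $\kappa^\omega = \kappa > \omega$ and that there are $2^\kappa$ members of $[\kappa]^\kappa$ with pairwise countable intersections. After adding $\kappa$ Cohen reals, $\mf c = \kappa$ and there is an HFC matrix $h : \Lambda \times \kappa \to \Sigma$ with $|\Lambda| = 2^\kappa$.
\end{lemma}

\begin{proof}
List the given sets without repetition as $\{B_\xi : \xi \in \Lambda\}$ and fix bijections $b_\xi : \kappa \to B_\xi$. Force with finite partial functions from $\kappa$ to $\Sigma$, and let $c : \kappa \to \Sigma$ be the generic function. In $V[c]$ we have $\mf c = \kappa$ and $2^\kappa = |\Lambda|$. Put
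$$h(\xi, x) = c(b_\xi(x)).$$

Let $\langle \varepsilon_j : j < \omega \rangle \in V[c]$ be as in Definition \ref{df:HFC}. By the ccc there are countable sets $C \subset \kappa$ and $\Lambda_0 \subset \Lambda$ in $V$ such that this sequence belongs to $V[c \upharpoonright C]$ and $\bigcup_j a_j \subset \Lambda_0$. Enlarging $C$, we may assume that $B_\xi \cap B_\eta \subset C$ for all distinct $\xi, \eta \in \Lambda_0$. The set
$$Z = \{x < \kappa : b_\xi(x) \in C \text{ for some } \xi \in \Lambda_0\}$$
is countable, and $\langle \xi, x \rangle \mapsto b_\xi(x)$ is an injection of $\Lambda_0 \times (\kappa \setminus Z)$ into $\kappa \setminus C$.

Consequently, for distinct $x_0, \dots, x_{m-1} \in \kappa \setminus Z$, the sets
$$p_j = \{\langle b_\xi(x_l), \varepsilon_j(\xi,l) \rangle : \xi \in a_j,\ l < m\}$$
are finite functions whose domains are pairwise disjoint subsets of $\kappa \setminus C$. Their sequence lies in $V[c \upharpoonright C]$, and $c \upharpoonright (\kappa \setminus C)$ is generic over that model. Hence $p_j \subset c$ for some $j$, as required.
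\end{proof}

Under CH the hypothesis of this lemma holds for $\kappa = \omega_1$. Indeed, the tree $2^{<\omega_1}$ then has $\omega_1$ nodes, and its $2^{\omega_1}$ cofinal branches have pairwise countable intersections.

For regular $\kappa > \omega_1$ we use Baumgartner's forcing \cite[Theorem 6.1]{Ba}. Assuming GCH, this is a $\sigma$-closed, $\kappa^+$-cc, cofinality preserving poset of size $\kappa^+$ which adds $\kappa^+$ members of $[\kappa]^\kappa$ with pairwise countable intersections. In the extension $\kappa^\omega = \kappa$ and $2^\kappa = \kappa^+$, so Lemma \ref{lm:cohen} applies there.

To get an example in $L$ we use Silver's principle $W$, which follows from $V = L$; see \cite{K}. It provides a family $\mc K$ of $\omega_2$ subsets of $\omega_1$ and countable sets $W_\beta$, for $\beta < \omega_1$, such that for every countable $\mc S \subset \mc K$
\begin{equation}\label{eq:W}
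\{B \cap \beta : B \in \mc S\} \in W_\beta \quad \text{for all sufficiently large } \beta < \omega_1.
\end{equation}

\begin{lemma}\label{lm:W}
If CH and $W$ hold then there is an HFC matrix $h : \mc K \times \omega_1 \to \Sigma$.
\end{lemma}

\begin{proof}
We may assume that each member of $W_\beta$ is a countable family of subsets of $\beta$. Then $T_\beta = \bigcup W_\beta$ is countable. By CH, write $H(\omega_1) = \{z_\beta : \beta < \omega_1\}$.

We choose recursively countable models $M_\beta \prec H(\omega_1)$ and functions $c_\beta : T_\beta \to \Sigma$. Let $M_\beta$ include $\{z_\beta, W_\beta\}$ and $M_\gamma \cup \{c_\gamma\}$ for all $\gamma < \beta$. Then use the Baire category theorem in $\Sigma^{T_\beta}$ to choose $c_\beta$ with the following property.
\begin{itemize}
\item[$(\dagger)$] If $N \subset \omega$ is infinite and $\langle p_j : j \in N \rangle \in M_\beta$ is a sequence of finite partial functions from $T_\beta$ to $\Sigma$ with pairwise disjoint domains, then $p_j \subset c_\beta$ for infinitely many $j \in N$.
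\end{itemize}
Put $h(B,\beta) = c_\beta(B \cap \beta)$ if $B \cap \beta \in T_\beta$, and $h(B,\beta) = \emptyset$ otherwise.

Let $\langle \varepsilon_j : j < \omega \rangle$ be as in Definition \ref{df:HFC}, and let $\mc S = \bigcup_j a_j$. Fix $\gamma < \omega_1$ such that $B \mapsto B \cap \gamma$ is one-to-one on $\mc S$. For $\beta \ge \gamma$ and $l < m$ put
$$p_j^{\beta,l} = \{\langle B \cap \beta, \varepsilon_j(B,l) \rangle : B \in a_j\}.$$
The sequence $\langle p_j^{\beta,l} : j < \omega \rangle$ is definable from $\gamma$, $\langle p_j^{\gamma,l} : j < \omega \rangle$ and $\{B \cap \beta : B \in \mc S\}$. So by \eqref{eq:W} there is $\delta \in [\gamma, \omega_1)$ such that, for all $\beta \ge \delta$ and $l < m$, this sequence belongs to $M_\beta$ and its terms have pairwise disjoint domains included in $T_\beta$.

We check that $Z = \delta$ works. Let $x_0, \dots, x_{m-1} \ge \delta$ be distinct. Renumbering the indices $l$, we may assume that they are increasing. Put $N_0 = \omega$ and
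$$N_{l+1} = \{j \in N_l : p_j^{x_l,l} \subset c_{x_l}\}.$$
If $N_l$ is infinite and belongs to $M_{x_l}$, then $N_{l+1}$ is infinite by $(\dagger)$, and it belongs to $M_\beta$ for every $\beta > x_l$. By induction $N_m$ is infinite, and any $j \in N_m$ is as required.
\end{proof}

As GCH holds in $L$, Theorem \ref{tm:Q} and the two lemmas give the following.

\begin{corollary}\label{co:no}
There is a zero-dimensional $T_2$ $Q$-space of cardinality $\mf c$, with all finite powers hereditarily Lindel\"of, in each of the following models:
\begin{itemize}
\item[(i)] the constructible universe;
\item[(ii)] any model obtained by adding $\omega_1$ Cohen reals to a model of CH;
\item[(iii)] a suitable cofinality preserving extension of any model of GCH, in which $\mf c$ is any prescribed uncountable regular cardinal.
\end{itemize}
In (i) and (ii) the finite powers of the space are $Q$-spaces too.
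\end{corollary}

By Corollaries \ref{co:yes} and \ref{co:no}, Problems 4.3 and 4.4 of \cite{JMSS} are undecidable, both for $T_2$ and for $T_3$ spaces, and either answer is compatible with any regular value of $\mf c$.

There is also a consequence for function spaces. For a Tykhonov space $X$, the space $C_p(X)$ is metrizable iff $X$ is countable. By the Zenor--Velichko theorem, it is hereditarily separable iff all finite powers of $X$ are hereditarily Lindel\"of; see \cite{A}. So Corollaries \ref{co:main} and \ref{co:no} yield our next result.

\begin{corollary}
The statement that every distinguished and hereditarily separable space $C_p(X)$ is metrizable is independent of $\mathrm{ZFC} + \mathrm{CH}$.
\end{corollary}

\section{Connection with large cardinals}

In the model of Corollary \ref{co:main} we have $2^{\omega_1} \ge \omega_3$. We now show that this cannot be avoided without large cardinals.

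The {\em transversal hypothesis} TH says that there are $\omega_2$ functions from $\omega_1$ to $\omega$, any two of which agree on a countable set only. It is known that if TH fails then $0^\#$ exists; see \cite{DK,DL}.

\begin{theorem}\label{tm:TH}
If $2^{\omega_1} = \omega_2$ and TH holds then there is a $T_2$ Lindel\"of $Q$-space of cardinality $\omega_1$.
\end{theorem}

\begin{proof}
Take $X \subset \mathbb R$ of size $\omega_1$. By our assumptions there are functions $t_A : X \to \omega$, indexed by all $A \subset X$, such that $t_A$ and $t_B$ agree only on a countable set if $A \ne B$. Refine the usual topology of $X$ by declaring all the sets
$$F(A,n) = \{x \in A : t_A(x) = n\}$$
closed. The new topology is $T_2$, and each $A = \bigcup_n F(A,n)$ is an $F_\sigma$.

Suppose that $X$ is not hereditarily Lindel\"of. Then there are points $x_\alpha$ and basic open sets
$$U_\alpha = (X \cap I_\alpha) \setminus \bigcup\{F(A,n) : \langle A, n \rangle \in a_\alpha\} \qquad (\alpha < \omega_1),$$
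with $I_\alpha$ a rational interval and $a_\alpha$ finite, such that $x_\alpha \in U_\alpha$ and $x_\beta \notin U_\alpha$ for $\alpha < \beta$. We may assume that the $I_\alpha$ are all equal, that the $a_\alpha$ form a $\Delta$-system with root $a$, and that $a_\alpha \subset \mc P(X) \times k$ for a fixed $k < \omega$.

Let $\beta \ge \omega$. For each $j < \omega$ we have $x_\beta \in U_\beta \setminus U_j$, so $x_\beta \in F(A,n)$ for some $\langle A, n \rangle \in a_j \setminus a$. The pairs obtained for different $j$ are distinct, and two of them have the same second coordinate. Hence $t_A(x_\beta) = t_B(x_\beta)$ for two distinct sets $A, B$ occurring in $\bigcup_{j < \omega} a_j$. But only countably many points of $X$ have this property, a contradiction.
\end{proof}

In particular, such a space exists after adding $\omega_2$ Cohen subsets of $\omega_1$ to $L$. So the assumption $\lambda > 2^\kappa$ in Theorem \ref{tm:force} cannot be weakened to $\lambda \ge 2^\kappa$.

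For the other direction, let $\mc I$ be a proper $\sigma$-ideal on $\omega_1$ containing all singletons. It is called {\em $\omega_1$-dense} if there is a family $\mc B \subset \mc P(\omega_1) \setminus \mc I$ of size $\omega_1$ such that for each $F \in \mc P(\omega_1) \setminus \mc I$ some $B \in \mc B$ satisfies $B \setminus F \in \mc I$. Such an ideal allows us to carry out the diagonalization from the proof of \cite[Theorem 4.1]{JMSS} with no bound on $o(X)$.

\begin{theorem}\label{tm:dense}
If there is an $\omega_1$-dense ideal on $\omega_1$ then every hereditarily Lindel\"of $\Delta$-space is countable. If CH also holds then every $\Delta$-space of countable spread is countable.
\end{theorem}

\begin{proof}
Fix $\mc I$ and $\mc B$ as above. If the first assertion fails, there is a hereditarily Lindel\"of $X \in \Delta$ with underlying set $\omega_1$. For $B \in \mc B$ let $O_B$ be the union of all open $U$ with $U \cap B \in \mc I$. Countably many of these sets $U$ cover $O_B$, so $O_B \cap B \in \mc I$. Hence $B' = B \setminus O_B$ is uncountable. If $F \notin \mc I$ is closed, take $B \in \mc B$ with $B \setminus F \in \mc I$. Then $X \setminus F \subset O_B$, and so $B' \subset F$.

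Since $|\mc B| = \omega_1$, we can choose pairwise disjoint countably infinite subsets of the sets $B'$. Thus there is $f : X \to \omega$ that is unbounded on every $B'$. Let $g \ge f$ be lsc. For some $n$ the closed set $\{x : g(x) \le n\}$ is not in $\mc I$, so it includes some $B'$. This contradicts the choice of $f$.

Now assume CH. The first paragraph of the proof of Theorem \ref{tm:discrete}, which does not use $(*)_\kappa$, shows that every uncountable $\Delta$-space has an uncountable left separated subspace. Left separated spaces of countable spread are hereditarily Lindel\"of, so the second assertion follows from the first.
\end{proof}

Woodin proved that, relative to an almost huge cardinal, CH is consistent with the existence of an $\omega_1$-dense ideal on $\omega_1$; see \cite{F}. Over such a model GCH can be forced without adding subsets of $\omega_1$. So Theorems \ref{tm:TH} and \ref{tm:dense} give our last result.

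\begin{corollary}
The statement ``GCH holds and every $\Delta$-space of countable spread is countable'' is consistent relative to an almost huge cardinal, and it implies that $0^\#$ exists.
\end{corollary}

The proof of Theorem \ref{tm:TH} does not give a regular space, which leaves the following question.

\begin{problem}
Do GCH and TH imply that there is an uncountable $T_3$ Lindel\"of $Q$-space?
\end{problem}

Theorem \ref{tm:dense} also applies in Woodin's $\mathbb Q_{\max}$ model \cite{W}, where the non-stationary ideal on $\omega_1$ is $\omega_1$-dense and $\mf c = \omega_2$. We do not know whether large cardinals are needed to get its conclusion with the failure of CH.

\begin{problem}
Is it consistent, relative to ZFC alone, that CH fails and every hereditarily Lindel\"of $\Delta$-space is countable?
\end{problem}

\begin{thebibliography}{99}

\bibitem{A} A. V. Arhangel'skii, {\em Topological Function Spaces}, Kluwer, Dordrecht, 1992.

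\bibitem{B1} Z. Balogh, {\em There is a $Q$-set space in ZFC}, Proc. Amer. Math. Soc. 113 (1991), 557--561.

\bibitem{B2} Z. Balogh, {\em There is a paracompact $Q$-set space in ZFC}, Proc. Amer. Math. Soc. 126 (1998), 1827--1833.

\bibitem{Ba} J. E. Baumgartner, {\em Almost-disjoint sets, the dense set problem and the partition calculus}, Ann. Math. Logic 9 (1976), 401--439.

\bibitem{DK} H.-D. Donder and P. Koepke, {\em On the consistency strength of `accessible' J\'onsson cardinals and of the weak Chang conjecture}, Ann. Pure Appl. Logic 25 (1983), 233--261.

\bibitem{DL} H.-D. Donder and J.-P. Levinski, {\em Some principles related to Chang's conjecture}, Ann. Pure Appl. Logic 45 (1989), 39--101.

\bibitem{F} M. Foreman, {\em Ideals and generic elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 885--1147.

\bibitem{HJ} A. Hajnal and I. Juh\'asz, {\em A consistency result concerning hereditarily $\alpha$-Lindel\"of spaces}, Acta Math. Acad. Sci. Hungar. 24 (1973), 307--312.

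\bibitem{IS} J. B. Ivanyos and \'A. Sz\'ekely, {\em New results about $Q$ and $\Delta$-spaces}, arXiv:2607.01068.

\bibitem{J} I. Juh\'asz, {\em HFD and HFC type spaces, with applications}, Topology Appl. 126 (2002), 217--262.

\bibitem{JMSS} I. Juh\'asz, J. van Mill, L. Soukup and Z. Szentmikl\'ossy, {\em Some new results on $\Delta$-spaces}, arXiv:2510.04242.

\bibitem{JS} I. Juh\'asz and S. Shelah, {\em How large can a hereditarily separable or hereditarily Lindel\"of space be?}, Israel J. Math. 53 (1986), 355--364.

\bibitem{JSS} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, {\em Combinatorial principles from adding Cohen reals}, in: Logic Colloquium '95, Lecture Notes in Logic 11, Springer, 1998, 79--103.

\bibitem{KL} J. K\k{a}kol and A. Leiderman, {\em A characterization of $X$ for which spaces $C_p(X)$ are distinguished and its applications}, Proc. Amer. Math. Soc. Ser. B 8 (2021), 86--99.

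\bibitem{K} A. Kanamori, {\em Morasses in combinatorial set theory}, in: Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, Cambridge Univ. Press, 1983, 167--196.

\bibitem{LS} A. Leiderman and P. Szeptycki, {\em On $\Delta$-spaces}, Israel J. Math. (2025); arXiv:2307.16047.

\bibitem{MS} P. Memarpanahi and P. Szeptycki, {\em $Q$-sets, $\Delta$-sets, and $L$-spaces}, arXiv:2501.08298.

\bibitem{M} J. T. Moore, {\em A solution to the $L$ space problem}, J. Amer. Math. Soc. 19 (2006), 717--736.

\bibitem{P} T. C. Przymusi\'nski, {\em The existence of $Q$-sets is equivalent to the existence of strong $Q$-sets}, Proc. Amer. Math. Soc. 79 (1980), 626--628.

\bibitem{S} J. Silver, {\em The independence of Kurepa's conjecture and two-cardinal conjectures in model theory}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 383--390.

\bibitem{W} W. H. Woodin, {\em The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, de Gruyter, Berlin, 1999.

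\end{thebibliography}

\end{document}
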